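\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\wt}{\widetilde}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

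\begin{document}
\title[Induction theorems for the regular elements]
{Induction theorems for the cohomology of the regular elements of a maximal torus of a semisimple group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The centre of a simply connected semisimple group splits the cohomology of the regular set of a maximal torus into representations of the Weyl group. Henderson showed that for $SL_n$ each of these is induced from the cohomology of a smaller arrangement complement. We give a case-free proof of this for all simply-laced groups, determine the representations in the remaining types, and find exactly when a formula of this shape exists. We also extend the type $A$ theorem to configuration spaces of a class of manifolds which includes abelian varieties.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a simply connected semisimple complex algebraic group of rank $\ell$, with maximal torus $T$, Weyl group $W$ and centre $Z$. Let $T_\reg\subset T$ be the complement of the kernels of the roots. The actions of $W$ and $Z$ on $T_\reg$ commute, so its cohomology with complex coefficients is a sum of representations of $W$,
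\[ H^i(T_\reg)=\bigoplus_{\chi\in\widehat Z}H^i(T_\reg)_\chi, \]
where $Z$ acts on $H^i(T_\reg)_\chi$ through $\chi$. The corresponding representations for an arbitrary connected reductive group are obtained by adding some of these summands and tensoring with the cohomology of a central torus.

For $G=SL_n$, Henderson \cite{hend} answered a question of Lehrer by computing the characters of the summands. He deduced that, if $\chi$ has order $r$ and $n=rm$, then
\begin{equation}\label{hendeqn}
H^i(T_\reg)_\chi\cong\varepsilon\otimes\Ind_{W(r,m)}^{S_n}\bigl(\det{}_m\otimes H^{i-n+m}(\Pp T(r,m))\bigr).
\end{equation}
Here $\varepsilon$ is the sign character, $W(r,m)=\mu_r\wr S_m\subset GL_m(\C)$ has determinant character $\det_m$, and $\Pp T(r,m)\subset\Pp^{m-1}$ is defined by $x_j\neq0$ and $x_j^r\neq x_k^r$ for $j\neq k$. A second proof, using labelled trees, appears in \cite{bases}. Both proofs are specific to symmetric groups.

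\begin{problem}\label{mainprob}
For which $G$ and $\chi$ is there a formula like \eqref{hendeqn}, and what replaces it when there is none?
\end{problem}

Outside type $A$, Fleischmann and Janiszczak \cite{fj} counted regular elements in the finite maximal tori of classical groups, and Bibby and Gadish \cite{bg} decomposed the Whitney homology of the associated posets. Moci \cite{moci} found the total Betti numbers of $T_\reg$ in every type. Bergvall \cite{bergvall} computed the summands with trivial $\chi$ for the exceptional groups other than $E_8$.

To state our answer, let $Q^\vee\subseteq P^\vee$ be the coroot and coweight lattices and $V$ their real span, so that $T=V_\C/Q^\vee$ and $Z=P^\vee/Q^\vee$. For $z\in Z$ and $c\in W$, put
\[ T_\reg^{c,z}:=\{t\in T_\reg\mid c(t)=zt\}. \]
We will see that the $c$ for which this is nonempty form a single conjugacy class $\cC_z$. Fix $c\in\cC_z$, let $V^c$ be its fixed space, and set
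\[ d:=\codim V^c,\qquad Y:=T_\reg^{c,z}/Z. \]
Then $Y$ is the complement of a toric arrangement in a torus of dimension $\ell-d$ (Lemma \ref{connlemma}). In particular, $Z$ is transitive on the components of $T_\reg^{c,z}$. So each $w$ in the centralizer $C_W(c)$ permutes these components in the same way as some $u_w\in Z$.

When $G$ is simply-laced, scale the inner product on $V$ so that coroots have squared length $2$. Every character of $Z$ is then equal to $\chi_z$ for a unique $z=\lambda+Q^\vee\in Z$, where
\[ \chi_z(\nu+Q^\vee):=\exp(2\pi\sqrt{-1}\,(\lambda,\nu)). \]

\begin{theorem}\label{mainthm}
Let $G$ be simply-laced and $z\in Z$. The formula $\delta(w):=\chi_z(u_w)\det(w,V^c)$ defines a character of $C_W(c)$, and for all $i$,
\[ H^i(T_\reg)_{\chi_z}\cong\varepsilon\otimes\Ind_{C_W(c)}^W\bigl(\delta\otimes H^{i-d}(Y)\bigr). \]
\end{theorem}
\noindent
For $SL_n$ this is \eqref{hendeqn}. For $E_6$ and $E_7$ with $\chi$ nontrivial, $Y$ has dimension $2$ and $4$ respectively, and taking dimensions gives
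\begin{equation}\label{exceqn}
\begin{split}
\sum_i(-1)^i&\dim H^i(T_\reg)_\chi\,q^{\ell-i}\\
&=\begin{cases}480\,(q-7)^2&(E_6),\\ -315\,(q-13)(q^3-27q^2+211q-569)&(E_7).\end{cases}
\end{split}
\end{equation}
Theorem \ref{mainthm} is a consequence of Theorem \ref{locthm}, which holds for every root system. That result gives a necessary and sufficient condition for the $\chi$-part of the cohomology to be computed by the subvarieties $T_\reg^{c,z}$. The idea is that the graded characters are determined by Lefschetz numbers attached to the parabolic subsystems, and these can be read off from alcoves.

The other simple groups with nontrivial centre have type $B$ or $C$. Their Weyl group $W_n$ acts on $(\C^\times)^n$ by permuting and inverting coordinates, and preserves the sets
\begin{gather*}
U''_n:=\{t\mid t_j\neq t_k^{\pm1}\ (j\neq k)\},\\
U'_n:=\{t\in U''_n\mid t_j\neq1\ \forall j\},\qquad
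U_n:=\{t\in U''_n\mid t_j\neq\pm1\ \forall j\}.
\end{gather*}
Let $J_m=J_1\wr S_m$ be the centralizer of $(1,2)\cdots(2m-1,2m)$ in $W_{2m}$, and $\sgn$ the sign character of its quotient $S_m$. The group $J_1$ is generated by the reflections in $e_1-e_2$ and $e_1+e_2$. We let these act on $\C^\times$ by $x\mapsto-x$ and $x\mapsto-x^{-1}$. Then $J_m$ acts on
\begin{align*}
Y_m&:=\{x\in(\C^\times)^m\mid x_j^4\neq1,\ x_j^2\neq x_k^{\pm2}\ (j\neq k)\},\\
Y'_m&:=\{x\in(\C^\times)^m\mid x_j^2\neq-1,\ x_j^2\neq x_k^{\pm2}\ (j\neq k)\}/\{\pm1\}.
\end{align*}
In the next statement all factors $W_1$ act trivially, and $Y_0$, $U_0$ are points.

\begin{theorem}\label{bcthm}
Let $\chi$ be the nontrivial character of $Z$.
\begin{enumerate}
\item If $G=Spin_{2n+1}$ and $n=2m+1$, then
\[ H^i(T_\reg)_\chi\cong\Ind_{W_1\times J_m}^{W_n}\bigl(\sgn\otimes H^{i-m-1}(Y_m)\bigr). \]
\item If $G=Spin_{2n+1}$ and $n=2m$, then
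\begin{align*}
H^i(T_\reg)_\chi\cong{}&\Ind_{J_m}^{W_n}\bigl(\sgn\otimes H^{i-m}(Y'_m)\bigr)\\
&\oplus\Ind_{W_1\times W_1\times J_{m-1}}^{W_n}\bigl(\sgn\otimes H^{i-m-1}(Y_{m-1})\bigr).
\end{align*}
\item If $G=Sp_{2n}$ and $n\geq2$, then
\[ H^i(T_\reg)_\chi\cong\Ind_{W_1\times W_{n-1}}^{W_n}H^{i-1}(U'_{n-1})\oplus\Ind_{J_1\times W_{n-2}}^{W_n}H^{i-2}(U_{n-2}), \]
where both reflections of $J_1$ act on $U_{n-2}$ by $t\mapsto-t$.
\end{enumerate}
\end{theorem}

Say that a graded representation of $W$ is \emph{simply induced} if it is induced from a graded representation of a subgroup whose lowest nonzero component has dimension one. Any formula of the shape \eqref{hendeqn}, with any subgroup and any connected space, implies this property. The following completes the solution of Problem \ref{mainprob}.

\begin{corollary}\label{classcor}
Let $G$ be simple. Then $H^\bullet(T_\reg)_\chi$ fails to be simply induced exactly when $\chi$ is nontrivial and $G$ has type $B_n$ with $n$ even, or type $C_n$ with $n=2$ or $n\geq4$.
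\end{corollary}
\noindent
At the level of Betti numbers, Theorem \ref{mainthm} does survive in all types, provided that $Y$ is taken in the Langlands dual torus (Corollary \ref{betticor}).

In type $A$ there is another direction in which to generalize. An equivalent form of \eqref{hendeqn} concerns a local system on the configuration space of $\C^\times$; see the introduction of \cite{bases}. For a manifold $M$ with a free action of $\mu_r$, let $F_n(M)\subset M^n$ consist of the tuples of distinct points, and $F_m^r(M)\subset M^m$ of the tuples of points in distinct orbits.

\begin{theorem}\label{confthm}
Let $\mu_r$ act smoothly and freely on a manifold $M$, and trivially on $H_c^\bullet(M)$. Let $\cL$ be a rank-one local system on $M$ such that $\cL^{\otimes r}$ is trivial and $H_c^\bullet(M,\cL^{\otimes k})=0$ for $0<k<r$. Then for $n=rm$ and all $i$,
\[ H_c^i(F_n(M),\cL^{\boxtimes n})\cong\varepsilon\otimes\Ind_{W(r,m)}^{S_n}\bigl(\det{}_m\otimes H_c^{i-n+m}(F_m^r(M))\bigr). \]
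\end{theorem}
\noindent
This applies to every local system of rank one and order $r$ on a connected abelian Lie group, with $\mu_r$ acting by translations. Already for an elliptic curve, weights no longer determine cohomological degrees, so the proof in \S6 works with complexes. The isomorphisms in this paper, like \eqref{hendeqn}, are not claimed to be canonical.

\section{Equivariant weight polynomials}
For an automorphism $g$ of finite order of a complex variety $M$, put
\[ P(g,M,q):=\sum_{i,j}(-1)^i\,\tr(g,\mathrm{Gr}_jH_c^i(M))\,q^{j/2}, \]
where $\mathrm{Gr}$ refers to the weight filtration (see \cite{dl}). For a semialgebraic set, put $E(g,M):=\sum_i(-1)^i\tr(g,H_c^i(M))$. If $g$ permutes the strata of a finite stratification, each invariant is the sum of its values on the $g$-stable strata.

A smooth equidimensional variety $M$ is called \emph{minimally pure} if $H^i_c(M)$ is pure of weight $2i-2\dim M$ for each $i$. In that case $P(g,M,q)$ determines the trace of $g$ in every degree. The long exact sequence shows that minimal purity is preserved on removing a smooth minimally pure divisor. So by induction on the dimension and the number of hypertori, complements of toric arrangements are minimally pure, as is well known.

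We will need tori other than the simply connected one. Let $\Phi\subset V^*$ be the root system, and give $V$ an $\Aut(\Phi)$-invariant inner product. In this section and the next, $\Lambda$ is any subgroup of finite index in $P^\vee$, and
\[ T:=V_\C/\Lambda\ \supset\ S:=V/\Lambda \]
are written additively. For $\alpha\in\Phi$, let $\ker\alpha\subset T$ be defined by $\alpha(v)\in\Z$. A subscript `reg' means that all these kernels are removed.

A \emph{flat} is an intersection $X\subseteq V$ of reflecting hyperplanes. Let $T_X$ be the image of $X_\C$ in $T$, and $\Phi_X$ the set of roots vanishing on $X$. This root system has Weyl group $W_X$, lattices $Q_X^\vee\subseteq P_X^\vee$ in $X^\perp$, and index of connection $f_X=[P_X^\vee:Q_X^\vee]$. We use the following standard facts (see \cite[Chapters V, VI]{bourbaki}).
\begin{itemize}
\item $W_X$ is the pointwise stabilizer of $X$, and each $V^c$, $c\in W$, is a flat.
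\item $Q^\vee\cap X^\perp=Q^\vee_X$, and $P^\vee$ projects onto $P^\vee_X$.
\item $Q_X^\vee\rtimes W_X$ is simply transitive on the open alcoves of $\Phi_X$ in $X^\perp$. These are products of simplices, and are also permuted by $P_X^\vee$.
\end{itemize}

Fix a coset $z\in P^\vee/Q^\vee$. For $c\in W$ define
\[ T^{c,z}:=\{v+\Lambda\in T\mid cv-v\in z\}. \]
Since $(c-1)P^\vee\subseteq Q^\vee$, this is well defined and stable under translation by $P^\vee$. We shall compare two subvarieties of $W\times T$:
\[ D_*:=\{1\}\times T,\qquad D_z:=\bigsqcup_{c\in W}\{c\}\times T^{c,z}. \]
If $D$ is either of them and $X$ is a flat, set
\[ D[X]:=\{(c,t)\in D\mid c\in W_X,\ t\notin\ker\alpha\ \forall\alpha\in\Phi_X\}/T_X. \]
Let $D[X]_\R$ be the set of its points which have a representative with $t\in S$. Thus $D_*[0]=T_\reg$ and $D_z[0]=\bigsqcup_cT_\reg^{c,z}$.

Take $u\in P^\vee/\Lambda$, and $w\in\Aut(\Phi)$ preserving $\Lambda$ and $z$. Then $g=(u,w)$ acts on $D$ by $(c,t)\mapsto(wcw^{-1},u+wt)$, and on $D[X]$ whenever $wX=X$. For a $g$-stable subvariety $M=\bigsqcup_c\{c\}\times M_c$ of $W\times T/T_X$, define
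\[ \wt P(g,M,q):=\sum_{c\,:\,wc=cw}\det(-w,V/V^c)\,P(g,M_c,q). \]
Define $\wt E$ from $E$ in the same way. For $D_*$ the twist has no effect.

\begin{proposition}\label{layerprop}
There are numbers $m(g,D,X')$, indexed by the $w$-stable flats $X'$, such that for every $w$-stable flat $X$,
\begin{align}
\wt P(g,D[X],q)&=\sum_{X'\supseteq X}m(g,D,X')\det(q-w,X'/X),\label{peqn}\\
\wt E(g,D[X]_\R)&=\sum_{X'\supseteq X}m(g,D,X')\det(1-w,X'/X).\label{eeqn}
\end{align}
\end{proposition}
\begin{proof}
A \emph{layer} is a connected component of $D\cap(W\times\bigcap_{\alpha\in\Psi}\ker\alpha)$, for some $\Psi\subseteq\Phi$. There are finitely many. Separating real and imaginary parts shows that each has the form $L=\{c\}\times(s+T_{X(L)})$, where $s\in S$ and $X(L)$ is the flat cut out of $V^c$ by $\Psi$. Define integers $m(L)$, for the $g$-stable layers, by the recursion
\[ \sum_{L\supseteq L',\ gL=L}m(L)=\begin{cases}1&\text{if $L'$ lies in no $W\times\ker\alpha$,}\\0&\text{otherwise,}\end{cases} \]
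where $L'$ is any $g$-stable layer.

Fix $X$, and let $\mathcal P_X$ be the set of layers with $X(L)\supseteq X$. These are exactly the layers which arise from some $c\in W_X$ and $\Psi\subseteq\Phi_X$. A layer containing a member of $\mathcal P_X$ is again in $\mathcal P_X$. Every $(c,t)\in D$ with $c\in W_X$ lies in a smallest member of $\mathcal P_X$. Let $L^\circ$ be the set of points for which this smallest member is $L$. Then $D[X]$ is the union of the $L^\circ/T_X$ for which $L$ lies in no $W\times\ker\alpha$. For $g$-stable $L\in\mathcal P_X$, additivity gives
\[ \wt P(g,L/T_X,q)=\sum_{L'\in\mathcal P_X,\ L'\subseteq L,\ gL'=L'}\wt P(g,L'^\circ/T_X,q). \]
Multiplying by $m(L)$ and summing, we get
\[ \wt P(g,D[X],q)=\sum_{L\in\mathcal P_X,\ gL=L}m(L)\,\wt P(g,L/T_X,q). \]
The same argument applies to $\wt E$ and the intersections with $W\times S$.

Translations act trivially on the cohomology of a torus. Hence $L/T_X$ has weight polynomial $\det(q-w,X(L)/X)$, and its compact part has Lefschetz number $\det(1-w,X(L)/X)$. Both formulas follow if we let $m(g,D,X')$ be the sum of $m(L)\det(-w,V/V^c)$ over the $g$-stable layers $L\subset\{c\}\times T$ with $X(L)=X'$.
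\end{proof}
\noindent
The system \eqref{eeqn} is unitriangular in the $m(g,D,X')$. So the Lefschetz numbers, taken for all $X$ together, determine the weight polynomials.

\section{Alcoves}
Call a flat $X$ \emph{$z$-admissible} if $z\cap X^\perp\neq\emptyset$. If $X$ is not $z$-admissible, then $D_z[X]$ is empty, because $(c-1)V\subseteq X^\perp$ for $c\in W_X$.

Suppose that $X$ is $z$-admissible. Then $z\cap X^\perp$ is a coset of $Q_X^\vee$ in $P_X^\vee$. So the maps
\[ v\mapsto cv-\lambda\qquad(c\in W_X,\ \lambda\in z\cap X^\perp) \]
form a coset of the normal subgroup $Q_X^\vee\rtimes W_X$ of $P_X^\vee\rtimes W_X$. Each alcove $A$ of $\Phi_X$ is therefore preserved by exactly one of them. We call this map $\omega_A$, and its linear part $c_A$.

\begin{lemma}\label{alcovelemma}
If $X$ is $z$-admissible and $w$-stable, then
\[ \wt E(g,D_z[X]_\R)=\wt E(g,D_*[X]_\R). \]
\end{lemma}
\begin{proof}
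The space $D_*[X]_\R$ is the union of the alcoves of $\Phi_X$, modulo the projection of $\Lambda$ to $X^\perp$. No nonzero translation preserves an alcove, so each component is a copy of an alcove $A$.

For $v\in A$ and $c\in W_X$, the condition $cv-v\in z$ says that $v$ is fixed by one of the above maps with linear part $c$. That map preserves $A$, so it is $\omega_A$. The part of $D_z[X]_\R$ lying over $A$ is thus $\{c_A\}\times A^{\omega_A}$. The fixed set $A^{\omega_A}$ contains the barycentre of $A$, and is convex and open in an affine space with direction $V^{c_A}\cap X^\perp$.

This gives a $g$-equivariant bijection between the components of the two spaces. A $g$-stable component $A$ contributes $\det(-w,X^\perp)$ to the right-hand side. Its partner contributes
\[ \det(-w,V/V^{c_A})\det(-w,V^{c_A}\cap X^\perp) \]
to the left-hand side. These agree, since $V/V^{c_A}\cong X^\perp/(V^{c_A}\cap X^\perp)$.
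\end{proof}

Consider the case $X=0$. Every component of $T^{c,z}$ meets $S$ in a Zariski dense subset. So $T_\reg^{c,z}\neq\emptyset$ if and only if $c=c_A$ for an alcove $A$ of $\Phi$. As $\omega_{yA}=y\omega_Ay^{-1}$ for $y\in Q^\vee\rtimes W$, these elements form one conjugacy class $\cC_z$. We write $d$ for the codimension of their fixed spaces.

Now let $K$ be a subgroup of $P^\vee/\Lambda$, acting by translations, and let $\chi\in\widehat K$. Call $X$ \emph{$\chi$-admissible} if $\chi$ is trivial on $K\cap T_X$.

\begin{theorem}\label{locthm}
Let $\Gamma$ be a subgroup of $\Aut(\Phi)$ preserving $\Lambda$, $K$, $\chi$ and $z$. If every $\chi$-admissible flat is $z$-admissible, then for all $i$ there is an isomorphism of representations of $\Gamma$,
\[ H^i(T_\reg)_\chi\cong\bigoplus_{c\in\cC_z}{\textstyle\bigwedge^d}(V/V^c)\otimes H^{i-d}(T_\reg^{c,z})_\chi. \]
Otherwise the left-hand side, summed over $i$, has strictly larger dimension than the right-hand side.
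\end{theorem}
\begin{proof}
Fix $w\in\Gamma$. For each $w$-stable flat $X$, put
\begin{align*}
a(X)&:=\frac1{|K|}\sum_{u\in K}\chi(u)^{-1}\bigl(m((u,w),D_*,X)-m((u,w),D_z,X)\bigr),\\
e(X)&:=\frac1{|K|}\sum_{u\in K}\chi(u)^{-1}\bigl(\wt E((u,w),D_*[X]_\R)-\wt E((u,w),D_z[X]_\R)\bigr).
\end{align*}
By \eqref{eeqn},
\begin{equation}\label{trieqn}
e(X)=a(X)+\sum_{X'\supsetneq X}a(X')\det(1-w,X'/X).
\end{equation}
If $X$ is $z$-admissible, then $e(X)=0$ by Lemma \ref{alcovelemma}. If $X$ is not $\chi$-admissible, then $e(X)=0$ because $K\cap T_X$ acts trivially on $D_*[X]$ and $D_z[X]$.

Under the hypothesis, these two cases cover all flats. So all $a(X)$ vanish, by descending induction in \eqref{trieqn}. Take the coefficient of $q^j$ in \eqref{peqn} with $X=0$. By minimal purity, every $w\in\Gamma$ has the same trace on
\[ H_c^{\ell+j}(T_\reg)_\chi\quad\text{and}\quad\bigoplus_{c\in\cC_z}{\textstyle\bigwedge^d}(V/V^c)\otimes H_c^{\ell-d+j}(T_\reg^{c,z})_\chi. \]
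This also holds for $\chi^{-1}$, which has the same admissible flats. Poincar\'e duality now gives the isomorphism, with $i=\ell-j$.

For the converse take $w=1$, so that \eqref{trieqn} reads $a(X)=e(X)$. Suppose that $X$ is $\chi$-admissible but not $z$-admissible. Then $D_z[X]$ is empty, and $K/(K\cap T_X)$ permutes the components of $D_*[X]_\R$ freely. Hence $(-1)^{\codim X}a(X)$ is the number of orbits, which is positive. All other $a(X)$ vanish. By \eqref{peqn} at $q=-1$, the total dimensions differ by $\sum_X|a(X)|\,2^{\dim X}>0$.
\end{proof}

For the rest of this section let $\Lambda=Q^\vee$ and $K=Z$. We may view $\chi\in\widehat Z$ as a coset of the root lattice in the weight lattice, namely the set of weights which restrict to $\chi$.

\begin{lemma}\label{duallemma}
A flat $X$ is $\chi$-admissible if and only if the coset $\chi$ contains a weight vanishing on $X$.
\end{lemma}
\begin{proof}
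Choose a weight $\varpi\in\chi$. The group $Z\cap T_X$ is the image of $P^\vee\cap X$, so $X$ is $\chi$-admissible if and only if $\varpi$ is integral on $P^\vee\cap X$. This lattice spans $X$ and is a direct summand of $P^\vee$, whose dual is the root lattice. So integrality means that $\varpi$ agrees on $X$ with an element of the root lattice.
\end{proof}

The coset $\chi$ can play the role of $z$ for the dual root system and the dual torus $T^\vee$, which is $V^*_\C$ modulo the weight lattice. Write $\cC_\chi$ and $d^\vee$ for the resulting class and codimension.

\begin{corollary}\label{betticor}
For every $G$ and $\chi\in\widehat Z$,
\[ \sum_i(-1)^i\dim H^i(T_\reg)_\chi\,q^{\ell-i}=\sum_{X}(-1)^{\codim X}\frac{|W_X|}{f_X}(q-1)^{\dim X}, \]
summed over the $\chi$-admissible flats. Moreover, for $c\in\cC_\chi$,
\[ \dim H^i(T_\reg)_\chi=|\cC_\chi|\,\dim H^{i-d^\vee}\bigl((T^\vee)_\reg^{c,\chi}\bigr). \]
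\end{corollary}
\begin{proof}
For $w=1$, \eqref{eeqn} says that $m(g,D,X)=\wt E(g,D[X]_\R)$. There are $|W_X|/f_X$ alcoves of $\Phi_X$ modulo $P_X^\vee$, so this is the number of $Z$-orbits of components of $D_*[X]_\R$. The first formula follows as in the last proof.

Now take the dual root system, the torus $T^\vee$, $z=\chi$ and $g=1$. The flats and the numbers $|W_X|$, $f_X$ are unchanged. By Lemmas \ref{alcovelemma} and \ref{duallemma}, $m(1,D_\chi,X)$ equals $(-1)^{\codim X}|W_X|/f_X$ if $X$ is $\chi$-admissible, and $0$ otherwise. So \eqref{peqn} produces the same polynomial.
\end{proof}

\begin{remark}
Summing the first formula over $\chi$ recovers Moci's Poincar\'e polynomial \cite{moci}. The exchange of a character of a finite group for a fixed locus resembles the Hausel--Thaddeus correspondence for Higgs bundles (see \cite{ms}), although none of that theory is used here.
\end{remark}

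\section{Induction}
We keep $\Lambda=Q^\vee$. To bring Theorem \ref{locthm} into the form of Theorem \ref{mainthm}, we need to know the components of $T^{c,z}$.

\begin{lemma}\label{connlemma}
If $c\in\cC_z$, then $T^{c,z}$ is a single coset of $Z+T_{V^c}$.
\end{lemma}
\begin{proof}
Put $X=V^c$, so that $c\in W_X$. Choose $v$ in an alcove of $\Phi$ with $cv-v\in z$. Its projection to $X^\perp$ lies in an alcove $A$ of $\Phi_X$, and $c=c_A$. Since $c-1$ is invertible on $X^\perp$, the map $\omega_A$ has only one fixed point.

Write $A$ as a product of simplices $A_j$, one for each irreducible component of $\Phi_X$, and let $k_j$ be the number of vertices of $A_j$. The map $\omega_A$ acts on each factor separately. Having a unique fixed point, it permutes the vertices of each $A_j$ in a single cycle. Therefore $\det(1-c,X^\perp)=\prod_jk_j$. The stabilizer of $A_j$ in its extended affine Weyl group contains an element of order $k_j$, and the product of the orders of these stabilizers is $f_X$. So $\prod_jk_j\leq f_X$.

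The lattice $(c-1)P^\vee=(c-1)P_X^\vee$ is contained in $Q_X^\vee$, and we have shown that its index in $P_X^\vee$ is at most $f_X$. Hence it equals $Q_X^\vee$. If $v_1,v_2$ represent points of $T^{c,z}$, then
\[ (c-1)(v_1-v_2)\in Q^\vee\cap X^\perp=(c-1)P^\vee, \]
so $v_1-v_2\in P^\vee+X_\C$.
\end{proof}

We can now prove Theorem \ref{mainthm}. In the simply-laced case, the inner product identifies the coset $z$ with the coset of weights $\chi=\chi_z$. By Lemma \ref{duallemma}, the $\chi$-admissible and $z$-admissible flats coincide. Theorem \ref{locthm}, with $\Gamma=W$, gives
\begin{equation}\label{indeqn}
H^i(T_\reg)_\chi\cong\Ind_{C_W(c)}^W\bigl({\textstyle\bigwedge^d}(V/V^c)\otimes H^{i-d}(T_\reg^{c,z})_\chi\bigr).
\end{equation}
By Lemma \ref{connlemma}, $Z$ is transitive on the components of $T_\reg^{c,z}$, with stabilizer $Z\cap T_{V^c}$. The flat $V^c$ is $z$-admissible, so $\chi$ is trivial on this stabilizer. Thus $H^0(T_\reg^{c,z})_\chi$ is a line, spanned by a locally constant function which vanishes nowhere. An element $w\in C_W(c)$ acts on this line as $u_w$ does, that is, by $\chi(u_w)$. In particular $\delta$ is a well-defined character. Multiplication gives a $C_W(c)$-equivariant isomorphism
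\[ H^0(T_\reg^{c,z})_\chi\otimes H^{i-d}(Y)\cong H^{i-d}(T_\reg^{c,z})_\chi. \]
Substitute this in \eqref{indeqn}, and use $\det(w,V/V^c)=\varepsilon(w)\det(w,V^c)$. This proves Theorem \ref{mainthm}.\qed

\begin{example}
Let $G=SL_n$, $n=rm$ and $\chi(u)=u^m$. Then $z$ is a scalar of order $r$, and $c$ is a product of $m$ disjoint $r$-cycles. The centralizer of $c$ acts as $W(r,m)$ on the $z$-eigenspace of $c$ in $\C^n$. Taking one coordinate $x_j$ from each cycle identifies $Y$ with $\Pp T(r,m)$. The components of $T^{c,z}$ are distinguished by $x_1\cdots x_m$, which $u\in Z$ multiplies by $\chi(u)$. So $\chi(u_w)$ is the product of the nonzero entries of the monomial matrix $w$, and $\delta=\det_m$. The other characters of order $r$ are Galois conjugates of $\chi$. They give isomorphic representations, because the characters of $S_n$ are rational. We recover \eqref{hendeqn}.
\end{example}

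\begin{example}
For $G$ simple, the Betti numbers of $Y$ can be found by the standard method of counting lattice points in an alcove. (Uchiumi \cite{uchiumi} has studied the counts on these fixed loci in all types, by folding the affine diagram.) If $N$ is sufficiently divisible, a layer of dimension $k$ in $T/Z$ has $N^k$ points killed by $N$. So $Y$ has $P(1,Y,N+1)$ such points. There are $|W|/|Z|$ alcoves in $S/Z$, and the proof of Lemma \ref{alcovelemma} gives
\[ |\cC_z|\,P(1,Y,N+1)=\frac{|W|}{|Z|}\,\Bigl|\Bigl\{(a_j)\Bigm| a_j\in\Z_{>0},\ \sum_jn_ja_j=N\Bigr\}\Bigr|. \]
Here the $n_j$ are the sums of the marks over the orbits of $\omega_A$ on the affine Dynkin diagram. For nontrivial $z$ they are $3,3,6$ in type $E_6$, and $2,2,4,4,6$ in type $E_7$. When $12\mid N$, the numbers of solutions are respectively
\[ \frac{(N-6)^2}{36}\quad\text{and}\quad\frac{(N-12)(N^3-24N^2+160N-384)}{4608}. \]
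This yields \eqref{exceqn}.
\end{example}

\section{Types $B$ and $C$}
Let $V=\R^n$, and let $\Lambda_0\subset\Z^n$ consist of the vectors with even coordinate sum. The coroot lattice is $\Lambda_0$ in types $B_n$ and $D_n$, and $\Z^n$ in type $C_n$. We have $V_\C/\Z^n=(\C^\times)^n$, in which the regular sets for $C_n$, $B_n$, $D_n$ are $U_n$, $U'_n$, $U''_n$. Its double cover is
\[ V_\C/\Lambda_0=\{(t,s)\in(\C^\times)^n\times\C^\times\mid s^2=t_1\cdots t_n\}. \]
The sign change $\sigma_j\in W_n$ inverts $t_j$ and sends $s$ to $s/t_j$. Translation by $e_1$ is the deck transformation $\kappa:s\mapsto-s$. We denote preimages in the cover by a tilde, and the $(-1)$-eigenspace of $\kappa$ by a subscript $-$. Thus $\wt U'_n$ is the regular set for $Spin_{2n+1}$.

In all three types, a flat $X$ has a basis of vectors with entries in $\{0,\pm1\}$ and disjoint supports. We call these supports the \emph{blocks} of $X$. The basis generates $X\cap\Z^n$. So $\kappa\notin T_X$ if and only if every block has even size.

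\begin{lemma}\label{evenlemma}
For $n=2m\geq2$,
\begin{align*}
H^i(\wt U_n)_-&\cong\Ind_{J_m}^{W_n}\bigl(\sgn\otimes H^{i-m}(Y_m)\bigr),\\
H^i(\wt U''_n)_-&\cong\Ind_{J_m}^{W_n}\bigl(\sgn\otimes H^{i-m}(Y'_m)\bigr).
\end{align*}
\end{lemma}
\begin{proof}
Let $\Phi$ have type $C_n$ or $D_n$. Take $\Lambda=\Lambda_0$ and $z=\lambda+Q^\vee$, where $\lambda=\frac12(1,-1,\dots,1,-1)$. Let $c=(1,2)\cdots(n-1,n)$. In both types $T^{c,z}$ is defined by $t_{2j}=-t_{2j-1}$ for all $j$. Put $x_j=t_{2j-1}$. Then $J_m$ acts on the $x_j$ as in the Introduction. There are two components, exchanged by $\kappa$, and $H^0(T^{c,z})_-$ is spanned by $f=s/(x_1\cdots x_m)$.

Consider the reflection in $e_1-e_2$, the reflection in $e_1+e_2$, and a transposition in $S_m\subset J_m$. They multiply $f$ by $-1,1,1$, and have determinants $-1,1,-1$ on $V/V^c$. So $J_m$ acts on $\bigwedge^m(V/V^c)\otimes\C f$ by $\sgn$.

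In type $C_n$, take $K=\langle\kappa\rangle$ with its nontrivial character. If all blocks of $X$ are even, then $X^\perp$ contains a vector with all entries $\pm\frac12$, so $X$ is $z$-admissible. Since $T_\reg^{c,z}/K=Y_m$, Theorem \ref{locthm} and multiplication by $f$ give the first formula.

In type $D_n$, exactly two characters of $Z$ are nontrivial on $\kappa$, namely $\chi_z$ and its conjugate under $\sigma_1$. So $H^i(\wt U''_n)_-$ is induced from the representation $H^i(T_\reg)_{\chi_z}$ of $W(D_n)$. Here $J_m\subseteq W(D_n)$ and $T_\reg^{c,z}/Z=Y'_m$. The second formula follows from \eqref{indeqn} and multiplication by $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bcthm}]
(1) Take type $B_n$, $\Lambda=\Lambda_0$ and $z=e_1+Q^\vee$. If all blocks of $X$ are even and $n$ is odd, some $j$ lies in no block. Then $e_j\in z\cap X^\perp$. So Theorem \ref{locthm} applies. For $c=\sigma_1$, the set $T_\reg^{c,z}$ is cut out by $t_1=-1$. The map $(t,s)\mapsto(t_2,\dots,t_n,\sqrt{-1}\,s)$ identifies it with $\wt U_{2m}$, equivariantly for $W_{2m}$. The element $\sigma_1$ acts on it as $\kappa$, and on $V/V^c$ as $-1$. Hence
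\[ H^i(\wt U'_n)_-\cong\Ind_{W_1\times W_{2m}}^{W_n}H^{i-1}(\wt U_{2m})_-, \]
with $W_1$ acting trivially. Now use the first formula of Lemma \ref{evenlemma}, which holds trivially for $m=0$.

(2) The complement of $\wt U'_n$ in $\wt U''_n$ is the disjoint union of the $n$ divisors $t_j=1$. The $j$th of these is a copy of $\wt U'_{n-1}$, fixed pointwise by $\sigma_j$. By additivity and minimal purity,
\[ H^i(\wt U'_n)_-\cong H^i(\wt U''_n)_-\oplus\Ind_{W_1\times W_{n-1}}^{W_n}H^{i-1}(\wt U'_{n-1})_-. \]
Apply Lemma \ref{evenlemma} to the first summand and part (1) to the second.

(3) In this part the subscripts $\pm$ refer to the involution $t\mapsto-t$ of $(\C^\times)^n$. Let $M_1\subset U''_n$ be the locus where some coordinate is $1$. Let $M_2\subset M_1$ be the locus where, in addition, some coordinate is $-1$. Then
\[ U''_n=U_n\sqcup(M_1\setminus M_2)\sqcup-(M_1\setminus M_2)\sqcup M_2. \]
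Write $[M]$ for the $W_n$-equivariant weight polynomial. The two middle pieces are exchanged by the involution, so
\[ [U_n]_-=[U''_n]_--([M_1]-[M_2])-[M_2]_-=[U''_n]_--[M_1]+[M_2]_+. \]
Each $M_k$ is a disjoint union of toric complements of codimension $k$. By minimal purity,
\begin{equation}\label{speqn}
H^i(U_n)_-\cong H^i(U''_n)_-\oplus H^{i-1}(M_1)\oplus H^{i-2}(M_2)_+.
\end{equation}
The middle term is the first summand in (3).

Let $\tau$ be the sign character of the quotient $S_2$ of $W_2$. The set $M_2$ is the disjoint union of the $W_n$-translates of
\[ M:=\{\pm(1,-1)\}\times U_{n-2}, \]
whose stabilizer is $W_2\times W_{n-2}$. The map $t\mapsto(t_1t_3,\dots,t_1t_n)$ identifies $M/\{\pm1\}$ with $U_{n-2}$, on which $W_2$ acts through the scalar $\tau$. The function $t_1$ spans $H^0(M)_-$ and affords $\tau$. Hence
\[ H^j(M)_+\cong H^j(U_{n-2}),\qquad H^j(M)_-\cong\tau\otimes H^j(U_{n-2}). \]

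Apply Theorem \ref{locthm} in type $D_n$, with $\Lambda=\Z^n$, $K=\{\pm1\}$, $\Gamma=W_n$ and $z=e_1+Q^\vee$. Its hypothesis holds: if $-1\notin T_X$, then some $j$ lies in no block, and $e_j\in z\cap X^\perp$. For $c=\sigma_1\sigma_2$ we have $T_\reg^{c,z}=M$. So the sum of the outer terms of \eqref{speqn} is
\[ \Ind_{W_2\times W_{n-2}}^{W_n}\bigl((\tau\det\oplus1)\otimes H^{i-2}(U_{n-2})\bigr), \]
where $\det$ is the determinant character of $W_2$. The kernel of $\tau\det$ is $J_1$, so this is the second summand in (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{classcor}]
Write $H^i$ for $H^i(T_\reg)_\chi$. If $\chi$ is trivial, then $\dim H^0=1$ and we may induce from $W$ itself. Theorems \ref{mainthm} and \ref{bcthm}(1) cover the simply-laced types and $B_n$ with $n$ odd. For $C_3$, the subgroup $J_1\times W_1$ is conjugate into $W_1\times W_2$, so Theorem \ref{bcthm}(3) shows that $H^\bullet$ is simply induced from $W_1\times W_2$.

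In the remaining cases, suppose that $H^\bullet$ is simply induced from a subgroup $\Gamma$, with linear character $\theta$ in lowest degree. We find an element which has no conjugate in $\Gamma$, and yet has nonzero trace on some $H^i$. This is a contradiction.

In type $C_n$ with $n=2$ or $n\geq4$, the lowest component $H^1$ is the permutation representation on $n$ letters. It has a fixed vector, so $\theta=1$. Let $w\in S_n$ be the product of a transposition and a disjoint $(n-2)$-cycle. It fixes no letter, so it has trace zero on $\Ind_\Gamma^W1$ and no conjugate in $\Gamma$. On $H^2$ its trace is the same as on $\Ind_{J_1\times W_{n-2}}^{W_n}1$, which is positive.

In type $B_{2m}$, the lowest component is $H^m=\Ind_{J_m}^{W_n}\sgn$. Let $\Sigma$ be the normal subgroup generated by the $\sigma_j$. As $\sgn$ is trivial on $J_m\cap\Sigma$, there is a nonzero $\Sigma$-fixed vector in $H^m$. By Mackey's formula, $\theta$ is trivial on $\Gamma\cap\Sigma$. So $\tr(\sigma_1,H^m)$ is a positive multiple of the number of conjugates of $\sigma_1$ in $\Gamma$. This trace is zero, because $J_m\subseteq W(D_n)$. But on $H^{m+1}$ the first summand of Theorem \ref{bcthm}(2) contributes zero to the trace of $\sigma_1$, and the second contributes a positive amount.
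\end{proof}

\section{Configuration spaces}
We deduce Theorem \ref{confthm} from an isomorphism of Lie algebras. Let $\Lie(U)=\bigoplus_{k\geq1}\Lie_k(U)$ be the free Lie algebra on a finite-dimensional vector space $U$. Let $\psi_k:\mu_k\to\C^\times$ be the inclusion. Put $U':=\psi_r\otimes U^{\otimes r}$, where $\mu_r$ also permutes the tensor factors cyclically, and define
\[ \fg:=\bigoplus_{k\geq1}\Lie_{rk}(U),\qquad\fg':=\Lie(U')^{\mu_r}. \]

\begin{lemma}\label{lielemma}
There is a $GL(U)$-equivariant isomorphism of Lie algebras $\fg\cong\fg'$.
\end{lemma}
\begin{proof}
We first compare them as representations. This step is a restatement of a result in \cite[\S2]{bases}. Klyachko's theorem \cite[Chapter 8]{reut} says that $\Lie_k(U)\cong(\psi_k\otimes U^{\otimes k})^{\mu_k}$. So the parts of $\fg$ and $\fg'$ of degree $rk$ in $U$ have the form $(\psi\otimes U^{\otimes rk})^H$, where $(H,\psi)$ is respectively
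\[ (\mu_{rk},\psi_{rk})\quad\text{or}\quad(\mu_r\times\mu_k,\psi_r^k\times\psi_k). \]
In both cases $H$ permutes the tensor factors simply transitively. The character of $GL(U)$ therefore depends only on the sums of $\psi$ over the elements of $H$ of each order $e\mid rk$. For every prime $p\mid rk$, the character $\psi$ is nontrivial on the $p$-torsion of $H$. Thus $\sum_{h^e=1}\psi(h)=0$ whenever $1<e\mid rk$. By M\"obius inversion, the sum over elements of order exactly $e$ is $\mu(e)$ in both cases.

By the Shirshov--Witt theorem \cite[Chapter 2]{reut}, subalgebras of free Lie algebras are free. Being positively graded, $\fg$ and $\fg'$ are freely generated by any graded complements $R$ and $R'$ of their derived algebras. Choose these to be $GL(U)$-stable. The part of $\fg$ of a given degree is the sum of the part of $R$ of that degree and a representation determined by the lower parts of $R$. The same holds for $\fg'$. By induction on the degree, $R\cong R'$ as representations, and the Lemma follows.
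\end{proof}

Write $\Omega_c$ for compactly supported differential forms. For a differential graded Lie algebra $\mathfrak h$, let $\CE(\mathfrak h)=\mathrm{Sym}(\mathfrak h[1])$ be its Chevalley--Eilenberg chain complex, graded cohomologically. The functor $\CE$ preserves quasi-isomorphisms. For constant coefficients, the next Lemma is Getzler's description of the cohomology of configuration spaces \cite[\S2]{getzler}; see also \cite{petersen}. His argument works for local systems too.

\begin{lemma}\label{celemma}
For a local system $\cU$ of finite rank on a manifold $M$, there are isomorphisms, natural in $\cU$,
\[ H^j\bigl(\CE(\Omega_c(M,\Lie(\cU)))\bigr)\cong\bigoplus_{k\geq0}\bigl(\varepsilon\otimes H_c^{j+k}(F_k(M),\cU^{\boxtimes k})\bigr)_{S_k}. \]
\end{lemma}
\begin{proof}
The multilinear part of $\CE(\Lie(\C^k))$ is a sum $\bigoplus_\pi N_\pi$ over set partitions $\pi$ of $\{1,\dots,k\}$. Here $N_\pi$ is spanned by products of Lie words, one for each part of $\pi$, and the differential merges two parts. Let $\Delta_\pi\subseteq M^k$ be the diagonal defined by $\pi$. Restriction to smaller diagonals makes $\bigoplus_\pi N_\pi\otimes\C_{\Delta_\pi}$ into a complex of sheaves.

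Consider a point whose coordinates coincide according to a partition $\rho$. The stalk there is the tensor product, over the parts $B$ of $\rho$, of the multilinear parts of $\CE(\Lie(\C^B))$. The homology of a free Lie algebra is spanned by $1$ and the generators. So this stalk is acyclic unless all parts of $\rho$ are singletons. The complex is therefore an $S_k$-equivariant resolution of the constant sheaf $\varepsilon[k]$ on $F_k(M)$, extended by zero.

Tensor with $\cU^{\boxtimes k}$ and use the de Rham resolution on each diagonal. We find that $\varepsilon\otimes H_c^{\bullet+k}(F_k(M),\cU^{\boxtimes k})$ is the cohomology of $\bigoplus_\pi N_\pi\otimes\Omega_c(\Delta_\pi,\cU^{\boxtimes k})$. By the K\"unneth formula, we may pass to the subcomplex
\[ \bigoplus_\pi N_\pi\otimes\bigotimes_{B\in\pi}\Omega_c(M,\cU^{\otimes B}). \]
Its $S_k$-coinvariants form the part of $\CE(\Omega_c(M,\Lie(\cU)))$ of degree $k$ in $\cU$.
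\end{proof}

It remains to prove Theorem \ref{confthm}. Take $U=\C^n$, and first let $\cU=\cL\otimes U$. Then
\[ \Omega_c(M,\Lie(\cU))=\bigoplus_{k\geq1}\Omega_c(M,\cL^{\otimes k})\otimes\Lie_k(U). \]
The summands with $r\nmid k$ are acyclic, and the others form a subalgebra isomorphic to $\Omega_c(M)\otimes\fg$. By Lemma \ref{celemma}, the part of $H^j(\CE(\Omega_c(M)\otimes\fg))$ of degree $n$ in $U$ is
\begin{equation}\label{lefteqn}
\bigl(\varepsilon\otimes H_c^{j+n}(F_n(M),\cL^{\boxtimes n})\otimes U^{\otimes n}\bigr)_{S_n}.
\end{equation}

Next let $\cU'$ be the local system on $M/\mu_r$ associated with $U'$. There are inclusions of differential graded Lie algebras
\[ (\Omega_c(M)\otimes\Lie(U'))^{\mu_r}\ \supseteq\ \Omega_c(M)^{\mu_r}\otimes\fg'\ \subseteq\ \Omega_c(M)\otimes\fg'. \]
Both are quasi-isomorphisms, since $\mu_r$ acts trivially on $H_c^\bullet(M)$. The left-hand algebra is $\Omega_c(M/\mu_r,\Lie(\cU'))$. Also $F_m^r(M)\to F_m(M/\mu_r)$ is a covering with group $\mu_r^m$, and $\det_m$ is the product of the sign of $S_m$ and the character $\psi_r\times\cdots\times\psi_r$ of $\mu_r^m$. By Lemma \ref{celemma}, the part of $H^j(\CE(\Omega_c(M)\otimes\fg'))$ of degree $n$ in $U$ is
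\begin{equation}\label{righteqn}
\begin{split}
\bigl(\det{}_m&\otimes H_c^{j+m}(F_m^r(M))\otimes U^{\otimes n}\bigr)_{W(r,m)}\\
&\cong\Bigl(\Ind_{W(r,m)}^{S_n}\bigl(\det{}_m\otimes H_c^{j+m}(F_m^r(M))\bigr)\otimes U^{\otimes n}\Bigr)_{S_n}.
\end{split}
\end{equation}
Lemma \ref{lielemma} shows that \eqref{lefteqn} and \eqref{righteqn} are isomorphic representations of $GL(U)$. As $\dim U=n$, Schur--Weyl duality gives Theorem \ref{confthm}, with $i=j+n$.\qed

\begin{thebibliography}{99}

\bibitem{bergvall}
{\sc O.~Bergvall}, {\em Cohomology of complements of toric arrangements associated to root systems}, arXiv:1601.01857.

\bibitem{bg}
{\sc C.~Bibby and N.~Gadish}, {\em Combinatorics of orbit configuration spaces}, arXiv:1804.06863.

\bibitem{bourbaki}
{\sc N.~Bourbaki}, {\em Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, Paris, 1968.

\bibitem{dl}
{\sc A.~Dimca and G.~I. Lehrer}, {\em Purity and equivariant weight polynomials}, in Algebraic Groups and Lie Groups, Cambridge University Press, 1997, pp.~161--181.

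\bibitem{fj}
{\sc P.~Fleischmann and I.~Janiszczak}, {\em The number of regular semisimple elements for Chevalley groups of classical type}, J. Algebra, 155 (1993), pp.~482--528.

\bibitem{getzler}
{\sc E.~Getzler}, {\em The homology groups of some two-step nilpotent Lie algebras associated to symplectic vector spaces}, arXiv:math/9903147.

\bibitem{hend}
{\sc A.~Henderson}, {\em The symmetric group representation on cohomology of the regular elements of a maximal torus of the special linear group}, arXiv:math/0312006.

\bibitem{bases}
{\sc A.~Henderson}, {\em Bases for certain cohomology representations of the symmetric group}, arXiv:math/0508162.

\bibitem{ms}
{\sc D.~Maulik and J.~Shen}, {\em Endoscopic decompositions and the Hausel--Thaddeus conjecture}, arXiv:2008.08520.

\bibitem{moci}
{\sc L.~Moci}, {\em Combinatorics and topology of toric arrangements defined by root systems}, Rend. Lincei Mat. Appl., 19 (2008), pp.~293--308.

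\bibitem{petersen}
{\sc D.~Petersen}, {\em Cohomology of generalized configuration spaces}, arXiv:1807.07293.

\bibitem{reut}
{\sc C.~Reutenauer}, {\em Free Lie Algebras}, Oxford University Press, 1993.

\bibitem{uchiumi}
{\sc R.~Uchiumi}, {\em Equivariant version of the characteristic quasi-polynomials of root systems}, arXiv:2605.05695.

\end{thebibliography}
\end{document}
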